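\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{FalseHope}{False Hope}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Counting simultaneous core partitions of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson found the average size of an $(a,b)$-core, and Even-Zohar showed that the rescaled size converges in law to Watson's distribution. We estimate the number of $(a,b)$-cores of each individual size. We prove a local limit theorem with an asymptotic expansion to all orders in $1/\min(a,b)$, uniformly in the size and with no condition on the ratio $b/a$. The theorem holds whenever $\min(a,b)\geq 6$, and this threshold is sharp. It gives the exact rate in Even-Zohar's theorem, in total variation. We also obtain an asymptotic formula in part of each tail.
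\end{abstract}
\maketitle

\section{Introduction}

This paper uses the simplex of simultaneous cores to determine the distribution of their sizes down to the scale of a single integer.

Earlier work on this distribution computes its moments or its weak limit. Those results do not say how many $(a,b)$-cores have size exactly $n$, or even whether about half of them have even size. We answer such questions by combining the polynomiality of the moments with the circle method.

\subsection{Background: The size of a simultaneous core}

A partition is an \emph{$(a,b)$-core} if none of its hook lengths equals $a$ or $b$. Throughout, a \emph{pair} means two relatively prime integers $2\leq a<b$. By a theorem of Anderson \cite{anderson}, there are $\Cat_{a,b}=\frac{1}{a+b}\binom{a+b}{a}$ such partitions. Let $N_{a,b}(n)$ be the number that have size $n$, let $X$ be the size of a uniformly random one, and put
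$$M=\frac{ab(a+b)}{2},\qquad Y=Y_{a,b}=\frac XM.$$

\begin{theorem}[Johnson \cite{johnson}]\label{thm:johnson}
$\E X=(a+b+1)(a-1)(b-1)/24$.
\end{theorem}

\emph{Watson's distribution} \cite{watson} is the law of a sum $U$ of independent exponential variables with rates $2\pi^2k^2$, $k\geq1$. Its density vanishes for $x\le 0$. Its density for $x>0$ and its moment generating function are
$$f(x)=4\pi^2\sum_{k\geq1}(-1)^{k-1}k^2e^{-2\pi^2k^2x},\qquad g(s)=\frac{\sqrt{s/2}}{\sin\sqrt{s/2}}.$$

\begin{theorem}[Even-Zohar \cite{evenzohar}]\label{thm:ez}
As $a\to\infty$, the variable $Y_{a,b}$ converges in law to $U$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:johnson} was conjectured by Armstrong \cite{AHJ}, and Wang \cite{wang} gave a second proof. Thiel and Williams \cite{TW} computed the second and third moments. Ekhad and Zeilberger \cite{EZ} found the first six, and conjectured Theorem \ref{thm:ez} for fixed $b-a$. Theorem \ref{thm:ez} is the closest earlier result to ours. We know of no earlier local limit theorem for $X$ as $a\to\infty$.
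\end{remark}

\subsection{Results}

The natural small parameters turn out to be
$$\eps=\frac{a^2+ab+b^2}{ab(a+b)}=\frac1a+\frac1b-\frac1{a+b},\qquad \delta=\frac{1}{ab(a+b)}.$$
They satisfy $1/a\leq\eps\leq 3/(2a)$ and $\delta\leq\eps^3$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are smooth functions $f_{ij}$ on $\R$, for $i,j\geq0$, each bounded with all its derivatives, such that for every $J\geq1$, every pair with $a\geq6$, and every integer $n$,
$$\left|\frac{M\,N_{a,b}(n)}{\Cat_{a,b}}-\sum_{i+3j<J}\eps^i\delta^jf_{ij}\Big(\frac nM\Big)\right|\leq\frac{C_J}{a^J}.$$
The constant $C_J$ depends only on $J$. The first two terms are $f_{00}=f$ and
$$f_{10}=-\frac16(x^2f)''-\frac1{12}(xf)'+\frac{13}{144}f'.$$
The condition $a\geq6$ is sharp: for each $a\in\{2,3,4,5\}$, the quantity $MN_{a,b}(n)/\Cat_{a,b}$ is unbounded as $b$ and $n$ vary.
\end{theorem}

In particular, the error in the approximation by $f$ has order exactly $1/a$.

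\begin{corollary}\label{cor:tv}
We have $\int|f_{10}|>0$, and uniformly in $b$,
$$\sum_{n}\left|\frac{N_{a,b}(n)}{\Cat_{a,b}}-\frac1Mf\Big(\frac nM\Big)\right|=\eps\int_0^\infty|f_{10}(x)|\,dx+O\Big(\frac{\log a}{a^2}\Big).$$
\end{corollary}

The higher terms let us compare consecutive sizes.

\begin{corollary}\label{cor:logconcave}
Fix $A>1$ and a compact set $I\subset(0,\infty)$. If $a$ is large enough, $b\leq a^A$ and $n/M\in I$, then $N_{a,b}(n)^2>N_{a,b}(n-1)N_{a,b}(n+1)$.
\end{corollary}

Finally, we bound the relative error in a range where $f$ can be smaller than every power of $1/a$.

\begin{theorem}\label{thm:tails}
If $a\geq 6$ and $x=n/M$ lies in $[a^{-1/400},a^{1/400}]$, then, with an absolute implied constant,
$$N_{a,b}(n)=\frac{\Cat_{a,b}}{M}f(x)\left(1+O\Big(\frac{x^2+x^{-2}}{a}\Big)\right).$$
\end{theorem}

We expect the error term here to describe the true range, so that any exponent below $1/2$ could replace $1/400$. We do not prove this.

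\subsection{Initial motivation}

Let $\psi(t)=\E e^{\ii tY}$. Since $X$ is an integer,
\begin{equation}\label{eq:inversion}
\frac{M\,N_{a,b}(n)}{\Cat_{a,b}}=\frac1{2\pi}\int_{-\pi M}^{\pi M}\psi(t)e^{-\ii tn/M}\,dt.
\end{equation}
Johnson's method shows that every moment of $Y$ is a polynomial in $\eps$ and $\delta$. This suggests a shortcut.

\begin{FalseHope}
Write $\psi$ as a power series in $t$, collect powers of $\eps$ and $\delta$, and integrate term by term.
\end{FalseHope}

There are two obstacles, and we use one tool for each.

\subsubsection{The polynomial method}
Already the leading series diverges for $|t|>2\pi^2$. In Section \ref{sec:moments} we expand in Laguerre polynomials instead. Their expectations are polynomials in $\eps,\delta$ that are bounded at every pair, so Markov's inequality controls their derivatives. This idea is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, which we adapt to two parameters and an unbounded variable.

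\subsubsection{Switches}
The resulting expansion is useful only when $|t|$ is at most a small power of $a$, whereas $M$ may be arbitrarily large compared to $a$. In Section \ref{sec:switches} we bound the rest of the integral by rearranging binary digits in the coordinates of a lattice point.

Section \ref{sec:local} proves Theorem \ref{thm:main} and its corollaries, and Section \ref{sec:tails} proves Theorem \ref{thm:tails}.

\subsection{Conventions}
We write $e(y)=e^{2\pi\ii y}$, and $\|y\|$ for the distance from $y$ to $\Z$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless we indicate otherwise. We put $L=b/a$.

\section{The simplex of cores}\label{sec:simplex}

Here we recall Johnson's coordinates and two standard ways of sampling from a simplex.

\subsection{Coordinates}\label{sec:coordinates}

We need the following facts from \cite[Section 3]{johnson}. The $a$-cores correspond to the vectors $\mathbf x=(x_0,\dots,x_{a-1})$ with $\sum x_i=0$ and $x_i\in\Z+\frac ia-\frac{a-1}{2a}$. The size of such a core is $\frac a2\sum x_i^2-\frac{a^2-1}{24}$. It is a $b$-core if and only if $x_{i+b}-x_i\leq b/a$ for all $i$ modulo $a$. List the slacks in these inequalities in the order $i,i+b,i+2b,\dots$. This identifies the $(a,b)$-cores with a set of orbit representatives for the free action of $\Z/a\Z$, by rotation, on
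$$\mathcal Z=\{z\in\Z_{\geq0}^a : z_1+\dots+z_a=b\}.$$

For $z\in\mathcal Z$ and $1\le i\le a$, put $p_i=z_1+\dots+z_i$ and $h_i=ap_i-ib$, and let $\bar h$ be the mean of the $h_i$. The numbers $(\bar h-h_i)/a$ are the $x_i$ in another order, so the size is
\begin{equation}\label{eq:size}
X(z)=\frac1{2a}\sum_{i=1}^a(h_i-\bar h)^2-\frac{a^2-1}{24}.
\end{equation}
This is invariant under rotation. From now on we therefore take $X=X(z)$ with $z$ uniform in $\mathcal Z$.

If $p$ is replaced by $p+w$, where $w_a=0$ and $\sum w_i=0$, then $\bar h$ is unchanged and $X$ increases by
\begin{equation}\label{eq:move}
\langle h,w\rangle+\frac a2\langle w,w\rangle.
\end{equation}

\subsection{Stars and bars}\label{sec:stars}

Place $a-1$ bars and $b$ stars independently and uniformly in $[0,1]$. Let $\xi_1<\dots<\xi_{a-1}$ be the bars, let $\xi_a=1$, and let $p_i$ count the stars to the left of $\xi_i$. The resulting $z$ is uniform in $\mathcal Z$.

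\begin{lemma}\label{lem:exp}
There is $\kappa>0$ such that $\E e^{\kappa Y}\leq C$ for all pairs.
\end{lemma}

\begin{proof}
By \eqref{eq:size},
\begin{equation}\label{eq:Ybound}
0\leq Y\leq a\max_i|p_i/b-i/a|^2\leq a.
\end{equation}
Let $D_{a-1}$ and $D_b$ be the uniform distances from the identity of the empirical distribution functions of the bars and of the stars. Then $|p_i/b-i/a|\leq D_b+D_{a-1}+1/a$. The Dvoretzky--Kiefer--Wolfowitz inequality $\Prob(\sqrt mD_m>u)\leq2e^{-2u^2}$ (see \cite{massart}) now gives $\Prob(Y>u)\leq Ce^{-cu}$.
\end{proof}

\subsection{Independent coordinates}

Under $\Prob^*$, let the $z_i$ be independent with $\Prob^*(z_i=m)=(1-q)q^m$, where $q=b/(a+b)$. They have mean $L$ and variance $L(L+1)$. Conditioning on $p_a=b$ gives the uniform measure on $\mathcal Z$, and by Stirling's formula
\begin{equation}\label{eq:stirling}
\Prob^*(p_a=b)=\frac a{a+b}\binom{a+b}a(1-q)^aq^b\geq c\,\frac{\sqrt a}b.
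\end{equation}

\begin{lemma}\label{lem:half}
If $a\geq4$ and $\Psi\geq0$ depends only on the $z_i$ with $i\leq a/2$, then $\E\Psi\leq C\,\E^*\Psi$.
\end{lemma}

\begin{proof}
We have $|\E^*e(uz_i)|^2=(1+4L(L+1)\sin^2\pi u)^{-1}$. So the sum of the other coordinates takes any given value with $\Prob^*$-probability at most
$$\int_{-1/2}^{1/2}(1+16L^2u^2)^{-a/4}\,du\leq C\,\frac{\sqrt a}b.$$
Divide by \eqref{eq:stirling}.
\end{proof}

\section{Moments}\label{sec:moments}

In this section we expand $\psi(t)$ in powers of $\eps$ and $\delta$, with an error that grows polynomially in $t$.

\subsection{Moments are polynomials in $\eps$ and $\delta$}

The polynomiality of the moments in $a$ and $b$, and the symmetry $b\mapsto-a-b$, come from Johnson's use of Ehrhart theory \cite{johnson}; see also \cite{evenzohar}. We prove the precise form that we need.

\begin{proposition}\label{prop:poly}
For each $k$, the moment $\E Y^k$ is a polynomial in $\eps,\delta$ of total degree at most $k$.
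\end{proposition}

\begin{proof}
For all $a\geq1$ and $b\geq0$, let $m(a,b)$ be the average over $\mathcal Z$ of the $k$th power of \eqref{eq:size}. If $d=\sum d_i$, then Vandermonde convolution gives
\begin{align*}
\E\prod_i\binom{z_i}{d_i}&=\frac{b(b-1)\cdots(b-d+1)}{a(a+1)\cdots(a+d-1)},\\
\E\prod_i\binom{-1-z_i}{d_i}&=(-1)^d\frac{(a+b)(a+b+1)\cdots(a+b+d-1)}{a(a+1)\cdots(a+d-1)}.
\end{align*}
Thus for fixed $a$ the average of a polynomial in $z$ is a polynomial in $b$ of no larger degree, and the substitution $z_i\mapsto-1-z_i$ corresponds to $b\mapsto-a-b$. This substitution negates the linear forms $h_i=ap_i-ip_a$, and so fixes $X$. Hence $m(a,b)$ has degree at most $2k$ in $b$ and is invariant under $b\mapsto-a-b$.

If $a$ and $b$ are relatively prime, then $m(a,b)=m(b,a)$. Interpolate in $b$ at $2k+1$ primes. This gives a polynomial $Q$ in two variables that equals $m(a,b)$ whenever none of the primes divides $a$. Any two choices of primes give polynomials that agree for infinitely many $a$, and so are equal. Therefore $m=Q$ everywhere.

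It follows that $Q$ is invariant under all permutations of $(a,b,-a-b)$. So it is a polynomial in $E_2=a^2+ab+b^2$ and $E_3=ab(a+b)$. If its top homogeneous part in these variables is $H(E_2,E_3)$, of degree $d$, then the coefficient of $b^{2d}$ in $Q$ is the nonzero polynomial $H(1,a)$. Thus $d\leq k$. Now divide by $M^k=(E_3/2)^k$.
\end{proof}

\begin{definition}
For a polynomial $P(y)$, let $\mu_{ij}(P)$ be the coefficient of $\eps^i\delta^j$ in $\E P(Y)$. Let $g_{ij}(s)$ be the formal power series $\sum_k\mu_{ij}(y^k)s^k/k!$.
\end{definition}

\subsection{The first two terms}

The terms without $\delta$ can be found by letting $b\to\infty$, where $Y$ becomes a shift of Watson's one-sample statistic. Expansions for statistics of that kind are classical \cite{gotze,CF}. We include the short computation.

\begin{proposition}\label{prop:first}
We have $g_{00}=g$ and
$$g_{10}=\frac{g}{12}\Big(1-\frac{5s}6-g^2\Big)=-\frac16s^2g''+\frac1{12}sg'-\frac{13}{144}sg.$$
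\end{proposition}

\begin{proof}
Fix $a$ and let $b\to\infty$, so that $\eps\to1/a$ and $\delta\to0$. In the model of Section \ref{sec:stars}, $Y$ converges boundedly to $\sum(d_i-\bar d)^2$, where $d_i=\xi_i-i/a$. By Watson's formula for his statistic \cite{watson} and Parseval's identity, this equals $W-1/(12a)$, where
$$W=\frac1a\sum_{i,j}\gamma(\xi_i-\xi_j),\qquad\gamma(u)=\sum_{k\neq0}\frac{e(ku)}{4\pi^2k^2}.$$
So $\sum_ia^{-i}g_{i0}(s)=e^{-s/(12a)}\E e^{sW}$. Since $W$ is invariant under rotating and relabeling the $\xi_i$, we may take them to be independent and uniform on $\R/\Z$.

Let $G$ be a centered Gaussian process on $\R/\Z$ with covariance $2s\gamma$, for small $s>0$. Put $I_m=\int G^m$, and note that $I_1=0$. Then
\begin{align*}
\E e^{sW}&=\E\exp\Big(a^{-1/2}\sum_iG(\xi_i)\Big)=\E\Big(\int e^{G/\sqrt a}\Big)^a\\
&=\E\exp\left(\frac{I_2}2+\frac{I_3}{6\sqrt a}+\frac1a\Big(\frac{I_4}{24}-\frac{I_2^2}8\Big)+\cdots\right).
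\end{align*}
We read this as an identity of power series in $\sqrt s$ whose coefficients are polynomials in $a^{-1/2}$. The term free of $a$ is $\E e^{I_2/2}=\prod_{k\ge1}(1-s/(2\pi^2k^2))^{-1}=g$.

Put $r=\sqrt{s/2}$. After weighting by $e^{I_2/2}/g$, the process $G$ is Gaussian with covariance
$$\Gamma(u)=\sum_{k\neq0}\frac{r^2e(ku)}{\pi^2k^2-r^2}=1-\frac{r\cos(r(2u-1))}{\sin r},\qquad0\leq u\leq1.$$
As $\int\Gamma=0$, Wick's formula shows that $I_4$, $I_2^2$ and $I_3^2$ have weighted means $3\Gamma(0)^2$, $\Gamma(0)^2+2\int\Gamma^2$ and $6\int\Gamma^3$. The weighted mean of $I_4/24-I_2^2/8+I_3^2/72$ is therefore
$$\frac1{12}\int(\Gamma^3-3\Gamma^2)=\frac1{12}\Big(1-\int(1-\Gamma)^3\Big)=\frac1{12}\Big(1+\frac s6-g^2\Big).$$
Subtracting $s/12$ and multiplying by $g$ gives the first formula for $g_{10}$. The second follows from $g^3=2s^2g''-sg'+(1+s/4)g$, which is checked by differentiating $r/\sin r$ twice.
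\end{proof}

\begin{example}
Theorem \ref{thm:johnson} says that $\E Y=(1-\eps+\delta)/12$, and the variance found in \cite{TW,EZ} is $(1-\eps+\delta)/360$. These agree with $g_{10}=-s/12-s^2/120-\cdots$.
\end{example}

\subsection{From moments to the characteristic function}

Markov's inequality says that a polynomial of degree $d$ that is bounded by $1$ on an interval of length $\ell$ has derivative bounded by $2d^2/\ell$ there.

\begin{lemma}\label{lem:markov}
There are constants $c_0,C_0>0$ with the following property. Let $P$ be a real polynomial of degree at most $k$, where $k\geq1$, and let $|P|_k$ be the maximum of $|\E P(Y_{a',b'})|$ over the pairs with $k^4\leq a'<b'\leq C_0k^7$. Then
\begin{equation}\label{eq:coeff}
|\mu_{ij}(P)|\leq C_{ij}\,k^{6(i+3j)}|P|_k,
\end{equation}
and for every pair with $\eps\leq c_0k^{-4}$,
\begin{equation}\label{eq:taylor}
\Big|\E P(Y)-\sum_{i+3j<J}\eps^i\delta^j\mu_{ij}(P)\Big|\leq C_J(k^6\eps)^J|P|_k.
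\end{equation}
\end{lemma}

\begin{proof}
With $\rho=a/b$, put
$$\eta=\frac\delta{\eps^3}=\frac{(\rho+\rho^2)^2}{(1+\rho+\rho^2)^3}.$$
This increases strictly from $0$ to $4/27$ for $0\leq\rho\leq1$. We have $\E P(Y)=\Phi(\eps,\eta)$, where $\Phi(u,v)=\sum\mu_{ij}(P)u^{i+3j}v^j$ has degree at most $3k$ in each variable. Let $S$ be the maximum of $|\Phi|$ on $R=[0,c_0k^{-4}]\times[0,4/27]$. We claim that $S\leq2|P|_k$.

Call a displacement within $R$ \emph{small} if each coordinate moves by at most $1/(200k^2)$ times the corresponding side of $R$. By Markov's inequality, a small displacement changes $\Phi$ by at most $S/4$. From a maximum point, one small displacement reaches a point with $u\geq c_0k^{-6}/200$ and $v\geq ck^{-2}$. This point is the value of $(\eps,\eta)$ at real arguments $\alpha\leq\beta$ with
$$k^4/c_0\leq\alpha\leq300k^6/c_0,\qquad\beta\leq Ck\alpha.$$
Let $m=\lceil\sqrt\alpha\rceil$ and $a'=m^2$. Let $b'$ be the least integer congruent to $1$ modulo $m$ with $b'\geq\max(a',\beta)$. Then $(a',b')$ is a pair, and $a'/\alpha$ and $b'/\beta$ both lie in $[1,1+C\sqrt{c_0}k^{-2}]$. Passing from $(\alpha,\beta)$ to $(a',b')$ does not increase $\eps$, and multiplies each of $\eps,\eta$ by $1+O(\sqrt{c_0}k^{-2})$. If $c_0$ is small, this is a second small displacement. The claim follows once $C_0$ is large.

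Applying Markov's inequality $l$ times gives $|\partial_u^l\Phi|\leq(Ck^6)^lS$ on $R$. Taylor's theorem in $u$ now gives \eqref{eq:taylor}. Moreover $\sum_{i+3j=l}\mu_{ij}(P)v^j$ has degree at most $l/3$ and is bounded by $(Ck^6)^lS$ on $[0,4/27]$. This gives \eqref{eq:coeff}.
\end{proof}

\begin{proposition}\label{prop:major}
Each $g_{ij}$ is the Taylor series of a function holomorphic for $\operatorname{Re}s<\kappa/2$. For all pairs and all real $t$,
$$\Big|\psi(t)-\sum_{i+3j<J}\eps^i\delta^jg_{ij}(\ii t)\Big|\leq C_J\,\eps^J(1+|t|)^{12J+2}.$$
\end{proposition}

\begin{proof}
Let $\ell_k(y)$ be the $k$th Laguerre polynomial evaluated at $\kappa y$. By \cite[(7.21.3), (5.1.9)]{szego}, we have $|\ell_k(y)|\leq e^{\kappa y/2}$ for $y\geq0$, and
\begin{equation}\label{eq:laguerre}
e^{sy}=(1-\omega)\sum_{k\geq0}\omega^k\ell_k(y),\qquad\omega=\frac s{s-\kappa},
\end{equation}
whenever $|\omega|<1$, that is, whenever $\operatorname{Re}s<\kappa/2$. By Lemma \ref{lem:exp}, $|\E\ell_k(Y)|\leq C$ for all $k$ and all pairs. So by \eqref{eq:coeff} the series
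\begin{equation}\label{eq:gseries}
(1-\omega)\sum_{k\geq0}\omega^k\mu_{ij}(\ell_k)
\end{equation}
is holomorphic on the half-plane. Only the terms with $k\leq m$ contribute to the coefficient of $s^m$, so its Taylor series is $g_{ij}$.

For $P=\ell_k$, the left side of \eqref{eq:taylor} is at most $C_J(k^6\eps)^J$ for \emph{every} pair. Indeed, it vanishes for $k=0$, and if $k\geq1$ and $\eps>c_0k^{-4}$ then each of its terms separately obeys this bound. For $s=\ii t$ we have $|1-\omega|\leq1$ and $1-|\omega|\geq c/(1+t^2)$. Summing over $k$ finishes the proof.
\end{proof}

\section{Switches}\label{sec:switches}

The goal of this section is the following estimate, which is uniform in $b$.

\begin{proposition}\label{prop:minor}
There is $a_0$ such that for every pair with $a\geq a_0$ we have $|\psi(t)|\leq Ce^{-c\sqrt{|t|}}$ for $|t|\leq a$, and
$$\int_{T\leq|t|\leq\pi M}|\psi(t)|\,dt\leq Ce^{-c\sqrt T}\qquad\text{for }1\leq T\leq a.$$
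\end{proposition}

We work with $\phi(\theta)=\E e(\theta X)=\psi(2\pi M\theta)$, and assume throughout the section that $a$ is large.

\subsection{Binary digits}

\begin{definition}
A \emph{switch} consists of four positions $i<i+d<j<j+d\leq a/2$ and a \emph{level} $k\geq0$ with $2^k\leq L$. Read the binary digits of weight $2^k$ in $z_i,z_{i+d},z_j,z_{j+d}$. The switch is \emph{active} if they are $0110$ (state $0$) or $1001$ (state $1$).
\end{definition}

Changing the state from $0$ to $1$ keeps $z$ in $\mathcal Z$, and adds
$$w=2^k\big(\mathbf 1_{[i,i+d)}-\mathbf 1_{[j,j+d)}\big)$$
to $p$. Thus \eqref{eq:move} applies.

Consider a family of switches with disjoint positions. We use two facts about it. First, condition on which switches are active and on all digits not belonging to an active switch. Then the states are independent fair bits, since $z$ is uniform.

Second, under $\Prob^*$ the switches are active independently, each with probability at least $1/15$. Indeed, the digit of weight $2^k$ equals $1$ with probability $q^{2^k}/(1+q^{2^k})$. This lies in $[1/4,1/2]$ because $q^L\geq1/e$, and $2(3/16)^2>1/15$.

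\subsection{The quadratic term}

The use of Cauchy--Schwarz in the next proof is Weyl differencing, in the form applied to quadratic statistics in \cite{gotze,BG}.

\begin{lemma}\label{lem:quadratic}
For all $\theta$, we have $|\phi(\theta)|\leq C\exp\big(-c\min(a,\,b\|a\theta\|^{1/2})\big)$.
\end{lemma}

\begin{proof}
We may assume $\|a\theta\|>0$. Take the largest $l\leq2\lfloor\log_2L\rfloor$ with $2^l\|a\theta\|\leq1/2$, and write $l=k+k'$ as a sum of two levels. Put $\sigma=2^l\|a\theta\|$ and $m=\lfloor(2\sigma)^{-1/2}\rfloor$. Then
$$\sigma\geq\tfrac14\min(1,L^2\|a\theta\|),\qquad\tfrac18\leq\sigma m^2\leq\tfrac12.$$

Choose $\lfloor a/(20m)\rfloor$ disjoint blocks of $10m$ consecutive positions in $[1,a/2]$. For each $i$ among the first $m$ positions of a block, take
\begin{itemize}
\item a \emph{long} switch of level $k$ at $i,\ i+3m,\ i+4m,\ i+7m$;
\item a \emph{short} switch of level $k'$ at $i+m,\ i+2m,\ i+8m,\ i+9m$.
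\end{itemize}
All these positions are distinct. Let $w$ and $w'$ be the vectors of a long and a short switch in the same block. The interval where $w'$ is positive lies inside the one where $w$ is positive, and $w$ vanishes where $w'$ is negative. Hence $\langle w,w'\rangle=2^lm$. Vectors from different blocks are orthogonal.

Condition as above, and let $u$ and $v$ list the states of the active long and short switches. Let $u_B$ and $v_B$ be their sums over a block $B$. By \eqref{eq:move},
$$X=F_1(u)+F_2(v)+a2^lm\sum_Bu_Bv_B$$
for some functions $F_1,F_2$. Let $v'$ be an independent copy of $v$, let $S_B=v_B-v_B'$, and let $R_B$ be the number of active long switches in $B$. By Cauchy--Schwarz,
$$|\E_{u,v}\,e(\theta X)|^2\leq\E_u|\E_v\,e(\theta X)|^2\leq\E_{v,v'}\prod_B|\cos(\pi\sigma mS_B)|^{R_B}.$$
Here $|\sigma mS_B|\leq\sigma m^2\leq1/2$, and $\cos\pi y\leq e^{-4y^2}$ for $|y|\leq1/2$. Remove the conditioning and apply Lemma \ref{lem:half}. This gives
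$$|\phi(\theta)|^2\leq C\prod_B\E^*e^{-Z_B/16},\qquad Z_B=\frac{R_BS_B^2}{m^2}.$$

Under $\Prob^*$, the variables $R_B$ and $S_B$ are independent. We have $R_B\leq m$ and $\E^*R_B\geq m/15$. Also $S_B$ is a sum of $m$ independent symmetric variables with values in $\{0,\pm1\}$ and variance at least $1/30$. So $\E^*Z_B\geq1/450$ and $\E^*Z_B^2\leq3$. By the Paley--Zygmund inequality, each factor is at most $1-c$. The number of factors is at least $ca\sqrt\sigma-1$, and $a\sqrt\sigma\geq\frac12\min(a,b\|a\theta\|^{1/2})$.
\end{proof}

\subsection{The linear term}

Lemma \ref{lem:quadratic} gives nothing at multiples of $1/a$. There we use the linear term of \eqref{eq:move}, together with the fact that $b$ is prime to $a$.

\begin{lemma}\label{lem:linear}
If $\theta=k/a+\beta$ with $a\nmid k$ and $|\beta|\leq1/(80ab)$, then $|\phi(\theta)|\leq Ce^{-ca}$.
\end{lemma}

\begin{proof}
Let $\rho=\|kb/a\|$, which is at least $1/a$. There is an integer $m\in[2,a/10]$ with $\|mkb/a\|\geq1/40$. If $\rho\geq1/20$, then one of $2$ and $3$ works; otherwise take $m=\lfloor1/(10\rho)\rfloor$.

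Consider the switches of level $0$ at $i,i+1,i+m,i+m+1$, for $i\leq a/4$. Each shares a position with at most eight others, so we may choose at least $ca$ of them with disjoint positions. Their vectors $w$ have disjoint supports. By \eqref{eq:move}, the active ones contribute additively to $X$, with increments
$$\Delta_i=h_i-h_{i+m}+a=a(p_i-p_{i+m})+mb+a,$$
where $p$ is evaluated with all states $0$. We have $\Delta_i\equiv mb\pmod a$ and $|\Delta_i|\leq ab$, so $\|\theta\Delta_i\|\geq1/80$. Each active switch thus contributes a factor of modulus at most $\cos(\pi/80)$ to the conditional mean of $e(\theta X)$. Lemma \ref{lem:half} finishes the proof.
\end{proof}

\subsection{A mean value estimate}

The last two bounds do not tend to zero as $b\to\infty$ with $a$ fixed. To gain the correct power of $b$ we use Weyl's inequality, in the following form \cite[Section 4]{GT}. There is a constant $A$ such that, if $0<\zeta<1/2$ and $|\sum_{u=1}^\ell e(\alpha u^2+\beta u)|\geq\zeta\ell$, then $\|d\alpha\|\leq\zeta^{-A}\ell^{-2}$ for some integer $1\leq d\leq\zeta^{-A}$.

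\begin{lemma}\label{lem:mean}
We have $\int_{-1/2}^{1/2}|\phi(\theta)|^{1/2}\,d\theta\leq CL^{-2}$.
\end{lemma}

\begin{proof}
For $j\leq a/6$, consider adding $(u,-2u,u)$ to the triple $(z_{3j-2},z_{3j-1},z_{3j})$. The integers $u$ that keep the triple nonnegative form an interval with
$$\ell_j=\min(z_{3j-2},z_{3j})+\lfloor z_{3j-1}/2\rfloor+1\geq(z_{3j-1}+1)/2$$
elements. These moves partition $\mathcal Z$ into boxes. By \eqref{eq:move}, on each box $X$ is a sum of quadratics in the separate variables $u$, each with leading coefficient $a$. Put
$$V_\theta(\ell)=\sup_\beta\Big|\frac1\ell\sum_{u=1}^\ell e(a\theta u^2+\beta u)\Big|,\qquad\nu(\theta)=\E^*V_\theta(\ell_1)\leq1.$$
Lemma \ref{lem:half} gives $|\phi(\theta)|\leq C\nu(\theta)^{\lfloor a/6\rfloor}$.

Let $0<\zeta\leq1/3$. Since $z_2$ takes each value with $\Prob^*$-probability less than $1/L$, we have $\Prob^*(\ell_1\leq\zeta L)\leq2\zeta$. So if $\nu(\theta)>3\zeta$, then $V_\theta(\ell)>\zeta$ for some $\ell>\zeta L$. By Weyl's inequality, $\|da\theta\|\leq\zeta^{-A-2}L^{-2}$ for some $1\le d\leq\zeta^{-A}$. The set of such $\theta\in[-1/2,1/2]$ has measure at most $2\zeta^{-2A-2}L^{-2}$. Hence $\int\nu^{2A+3}\leq CL^{-2}$, which suffices once $\lfloor a/6\rfloor\geq4A+6$.
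\end{proof}

\subsection{Proof of Proposition \ref{prop:minor}}

Put $\theta=t/(2\pi M)$. If $|\theta|\leq1/(2a)$, then
$$b^2\|a\theta\|=\frac{b|t|}{\pi(a+b)}\geq\frac{|t|}{2\pi}.$$
This includes the range $|t|\leq a$, so Lemma \ref{lem:quadratic} gives the first assertion. It also bounds the integral over $T\leq|t|\leq a$.

We claim that $|\psi(t)|\leq Ce^{-c\sqrt a}$ for $a\leq|t|\leq\pi M$. If $|\theta|\leq1/(2a)$, this follows in the same way. Otherwise $\theta=k/a+\beta$ with $a\nmid k$ and $|\beta|\leq1/(2a)$. Then either Lemma \ref{lem:linear} applies, or $b^2\|a\theta\|\geq b/80$ and Lemma \ref{lem:quadratic} applies. This proves the claim.

By the claim and Lemma \ref{lem:mean}, the integral over $a\leq|t|\leq\pi M$ is at most $Ce^{-c\sqrt a}ML^{-2}\leq Ca^3e^{-c\sqrt a}$. Since $T\le a$, this is enough. \qed

\section{The local limit theorem}\label{sec:local}

\subsection{The coefficients}

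\begin{lemma}\label{lem:decay}
For real $t$, we have $|g_{ij}(\ii t)|\leq C_{ij}\exp(-c_{ij}\sqrt{|t|})$.
\end{lemma}

\begin{proof}
We use induction on $m=i+3j$, and let constants depend on $m$. We may assume that $|t|$ is large. For any pair with $a\geq|t|$, combine Proposition \ref{prop:major} for $J=m+1$, Proposition \ref{prop:minor}, and the inductive hypothesis. With $\eta=\delta/\eps^3$, we get
$$\Big|\sum_{i+3j=m}\eta^jg_{ij}(\ii t)\Big|\leq Ca^me^{-c\sqrt{|t|}}+\frac{C|t|^{12m+14}}a.$$
Take $a=\lceil\exp(c\sqrt{|t|}/(m+1))\rceil$, so that the right side has the required size. Take $b=la+1$ for $l=1,\dots,m+1$. The corresponding values of $\eta$ tend to distinct limits as $|t|\to\infty$, so Lagrange interpolation in $\eta$ bounds each coefficient.
\end{proof}

We may therefore define
$$f_{ij}(x)=\frac1{2\pi}\int_\R g_{ij}(\ii t)e^{-\ii tx}\,dt.$$
These functions are smooth, and bounded with all their derivatives. Proposition \ref{prop:first} gives the stated formulas for $f_{00}$ and $f_{10}$.

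\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The case $a\geq a_0$}
Split the integral \eqref{eq:inversion} at $T=a^{1/(12J+15)}$. On $[-T,T]$, use Proposition \ref{prop:major} with $J+1$ in place of $J$. The total error is $O_J(a^{-J-1}T^{12J+15})=O_J(a^{-J})$. By Proposition \ref{prop:minor} and Lemma \ref{lem:decay}, the contributions of $\psi$ and of the $g_{ij}$ from $|t|>T$ are also $O_J(a^{-J})$. So are the terms with $i+3j=J$. This proves the expansion.

\subsubsection{The case $6\leq a<a_0$}
Constants may now depend on $a$, and it is enough to show that $MN_{a,b}(n)/\Cat_{a,b}$ is bounded. Note that $\Cat_{a,b}/M\asymp b^{a-3}$.

Let $N_a(n)$ be the number of $a$-cores of size $n$. For such a core, $2a\mathbf x$ is an integer vector with coordinate sum $0$ and squared length $8an+a(a^2-1)/3$. A fixed positive definite integral quadratic form in $d\geq5$ variables represents an integer $m\geq1$ in $O(m^{d/2-1})$ ways \cite[Chapter 11]{iwaniec}. Taking $d=a-1$ gives
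$$N_{a,b}(n)\leq N_a(n)=O\big((n+1)^{(a-3)/2}\big).$$
By \eqref{eq:Ybound}, $N_{a,b}(n)=0$ unless $n=O(b^2)$. Hence $N_{a,b}(n)=O(b^{a-3})$, as required.

\subsubsection{The case $a\leq5$}
Suppose that $b^2\geq4a(n+(a^2-1)/24)$. Then every $a$-core of size $n$ satisfies $(x_i-x_j)^2\leq2\sum x_k^2\leq b^2/a^2$, and so is a $b$-core. We can choose such a $b$, prime to $a$, with $b=O(\sqrt n)$. It therefore suffices to show that $N_a(n)n^{(3-a)/2}$ is unbounded.

For $a=2$, we have $N_2(n)=1$ at triangular numbers. For the other cases we use the formulas
$$N_3(n)=\sum_{d\mid3n+1}\Big(\frac d3\Big),\quad N_4(n)=\frac{r_3(8n+5)}{24},\quad N_5(n)=\sum_{d\mid n+1}\Big(\frac d5\Big)\frac{n+1}d,$$
where $r_3$ counts representations as a sum of three squares; see \cite{GO,OS,GKS}.

If $3n+1=7^m$, then $N_3(n)=m+1$. Next let $8n+5=5m^2$, where $m$ is a product of distinct primes $p\equiv11\pmod{20}$. The classical relation $r_3(p^2k)=(p+1-(\frac{-k}p))r_3(k)$, valid for odd primes $p\nmid k$, gives $N_4(n)=m\prod(1+2/p)$. Finally, if $n+1$ is a product of distinct primes $p\equiv1\pmod5$, then $N_5(n)=(n+1)\prod(1+1/p)$. Both products are unbounded, by Dirichlet's theorem. \qed

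\subsection{Proof of Corollary \ref{cor:tv}}

Since $\int xf_{10}=-1/12$, the function $f_{10}$ is not zero. We may assume that $a$ is large. By Lemma \ref{lem:exp} and the exponential decay of $f$ and $f_{10}$, the range $x=n/M>C\log a$ contributes $O(a^{-2})$ to the sum and to the integral, if $C$ is large. On the remaining range, apply Theorem \ref{thm:main} with $J=2$. Up to an error $O(a^{-2}\log a)$, we get $\eps$ times a Riemann sum for $|f_{10}|$. This differs from the integral by $O(1/M)$. \qed

\subsection{Proof of Corollary \ref{cor:logconcave}}

Take $J>4A+2$, so that $a^{-J}=o(M^{-2})$. The sum in Theorem \ref{thm:main} converges uniformly to $f$, and likewise for its derivatives. So the second difference of $\log N_{a,b}$ at $n$ is $M^{-2}((\log f)''(n/M)+o(1))$, uniformly for $n/M\in I$.

It remains to check that $(\log f)''<0$ on $(0,\infty)$. Removing the first summand from $U$ leaves a variable with a smooth log-concave density $v$, positive on $(0,\infty)$. Let $\chi(u)=e^{2\pi^2u}v(u)$ and $H(x)=\int_0^x\chi$. Then $f=2\pi^2e^{-2\pi^2x}H$, so we need $\chi'H<\chi^2$. This is clear if $\chi'(x)\leq0$. Otherwise, integrate the bound $\chi(u)\leq\chi(x)\exp((u-x)\chi'(x)/\chi(x))$ over $[0,x]$. \qed

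\section{Toward the tails}\label{sec:tails}

The error in Lemma \ref{lem:markov} is proportional to $|P|_k$. So a crude upper bound for a small probability, at auxiliary pairs $(a',b')$, can be turned into an asymptotic formula at the pair $(a,b)$.

\subsection{A crude bound}

We use a theorem of Sakhanenko \cite{sakhanenko}. Let $\zeta_1,\dots,\zeta_a$ be independent, with mean $0$, variance $1$ and $\lambda\E|\zeta_i|^3e^{\lambda|\zeta_i|}\leq1$, where $\lambda>0$. Then they can be coupled with a standard Brownian motion $B$ so that
$$\E\exp\Big(c\lambda\max_{i\leq a}|\zeta_1+\dots+\zeta_i-\sqrt a\,B(i/a)|\Big)\leq1+\lambda\sqrt a.$$

\begin{lemma}\label{lem:crude}
For every pair and every interval $I$,
$$\Prob(\sqrt Y\in I)\leq Cb\Big(\Prob\big(\operatorname{dist}(\sqrt U,I)\leq Ca^{-1/4}\big)+e^{-ca^{1/4}}\Big).$$
\end{lemma}

\begin{proof}
Under $\Prob^*$, the variables $\zeta_i=(z_i-L)/\sqrt{L(L+1)}$ have exponential tails uniformly in $L\geq1$, so $\lambda$ can be taken absolute. Put $S_i=(\zeta_1+\dots+\zeta_i)/\sqrt a$. Let $F$ be the step function equal to $S_i-(i/a)S_a$ on $((i-1)/a,i/a]$. By the coupling and the Gaussian bound for the oscillation of $B$ on these intervals, $F$ is uniformly within $Ca^{-1/4}$ of the bridge $B^\circ(u)=B(u)-uB(1)$, except with probability $Ce^{-ca^{1/4}}$.

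Write $\operatorname{sd}(F)$ for the $L^2[0,1]$ norm of $F-\int F$. This is a seminorm bounded by the uniform norm, and $\operatorname{sd}(B^\circ)^2$ has the law of $U$ \cite{watson}. Since $a^3L(L+1)=2M$, equation \eqref{eq:size} gives $\operatorname{sd}(F)^2=Y+(a^2-1)/(24M)$ on the event $p_a=b$. On that event $|\operatorname{sd}(F)-\sqrt Y|\leq a^{-1/2}$. Conditioning on it costs a factor of at most $Cb$, by \eqref{eq:stirling}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tails}}

Let $D=x+1/x$ and $\Pi=MN_{a,b}(n)/\Cat_{a,b}$. The series for $f$, and its theta transform $\int_0^xf=\sqrt{2/(\pi x)}\sum_{k\geq0}e^{-(2k+1)^2/(8x)}$, show that for all $x>0$,
\begin{equation}\label{eq:fbounds}
f(x)\geq e^{-CD},\qquad|f'(x)|+|f_{10}(x)|\leq CD^2f(x).
\end{equation}
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\Pi=f(x)+\eps f_{10}(x)+O(f(x)/a).
\end{equation}
Theorem \ref{thm:main} gives this if $f(x)\geq1/a$, or if $a$ is bounded. So we may assume that $a$ is large and $c\log a\leq D\leq2a^{1/400}$. Then $e^{-D^2}\leq f(x)/a$.

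\subsubsection{Reduction to a polynomial}
Put $T=D^8$ and $k=\lceil D^{20}\rceil$. Fix an even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and has Fourier transform $O(e^{-\sqrt{|y|}})$. Any such cutoff in a Gevrey class of order less than $2$ has this decay. Define
$$K(y)=\frac1{2\pi}\int\chi(t/T)e^{-\ii tx}e^{\ii ty}\,dt,\qquad\text{so that}\qquad|K(y)|\leq CTe^{-\sqrt{T|y-x|}}.$$
Let $P$ be the real polynomial obtained by replacing $e^{\ii ty}$ with the terms of degree at most $k$ in \eqref{eq:laguerre}. For $|t|\leq2T$ we have $|\omega|\leq1-c/T^2$, and hence $\sum_{m>k}m^6|\omega|^m\leq Ce^{-cD^4}$. It follows that
\begin{align*}
\E P(Y_{a',b'})&=\E K(Y_{a',b'})+O(e^{-D^2})&&\text{for every pair }(a',b'),\\
\mu_{i0}(P)&=f_{i0}(x)+O(e^{-D^2})&&\text{for }i=0,1,\\
\Pi&=\E K(Y_{a,b})+O(e^{-D^2}).
\end{align*}
The first line uses Lemma \ref{lem:exp}. The second uses \eqref{eq:coeff}, \eqref{eq:gseries} and Lemma \ref{lem:decay}. The third uses \eqref{eq:inversion} and Proposition \ref{prop:minor}, since $2T\leq a$.

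\subsubsection{Bounding $|P|_k$}
Let $(a',b')$ be a pair with $k^4\leq a'<b'\leq C_0k^7$. Then $(a')^{-1/4}\leq D^{-20}$. By \eqref{eq:fbounds}, $f$ is at most $Cf(x)$ within distance $D^{-2}$ of $x$. So Lemma \ref{lem:crude} gives
$$\Prob\big(|Y_{a',b'}-x|\leq D^{-3}\big)\leq Cb'\Big(\Prob\big(|U-x|\leq D^{-2}\big)+e^{-cD^{20}}\Big)\leq Ck^7f(x).$$
When $|y-x|>D^{-3}$, we have $|K(y)|\leq CTe^{-D^{5/2}}$. Hence $|P|_k\leq CTk^7f(x)\leq CD^{148}f(x)$.

Since $a$ is large and $D\le 2a^{1/400}$, we have $\eps\leq c_0k^{-4}$. Now \eqref{eq:taylor} with $J=2$ gives
$$|\Pi-f(x)-\eps f_{10}(x)|\leq CD^{388}a^{-2}f(x)+Ce^{-D^2}\leq Cf(x)/a,$$
which is \eqref{eq:goal}. \qed

\end{document}
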